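\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\f}{\mathbf f}
\newcommand{\ii}{\mathbf i}
\newcommand{\xx}{\mathbf x}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
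\newcommand{\pr}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title[Schur algebras and commutation relations]
{Presenting Schur algebras by commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over an arbitrary commutative ring, every generalized
$q$-Schur algebra is defined by the commutation relations between
divided powers of raising and lowering operators. No relation among the
raising operators, or among the lowering operators, has to be imposed.
The result extends to integrable modules in all symmetrizable Kac--Moody
types, and in proving this we show that the higher order quantum Serre
relations present Lusztig's integral form. Finally, we find a finite
presentation of the same kind for the affine $q$-Schur algebra, valid
over $\Z[q]$ in every rank $n$ and degree $d$, including $n<d$.
\end{abstract}
\maketitle
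\parskip=2pt

\section*{Introduction}

Let $\A=\Z[v,v^{-1}]$ and let $R$ be a commutative $\A$-algebra. The
$q$-Schur algebra $S_R(n,d)$ is the commutant of the Hecke algebra of the
symmetric group on the tensor space $(R^n)^{\otimes d}$. When $v$ acts as
$1$ it is the classical Schur algebra. Doty and Giaquinto \cite{DG1}
found a presentation of this algebra for $R=\Q$, $v=1$, and for
$R=\Q(v)$. In its idempotent form their presentation has generators
$E_i$, $F_i$, $1_\lambda$ and three kinds of relations: those which
record weights, the formula for $E_iF_j-F_jE_i$, and the Serre relations.

Doty \cite{Do} extended this presentation to the $q$-analogues of
Donkin's generalized Schur algebras \cite{Don}, in all finite types.
Rouquier then observed that the Serre relations can be omitted; see
\cite{DG2}. Both results are over $\Q(v)$ or $\Q$, where the algebras are
semisimple. Presentations over other rings were obtained in type $A$ by
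Fu and Gao \cite{FG}; see also \cite{Ma} for rational Schur algebras and
\cite{FS} for the queer analogue. These start from the integral form of
the enveloping algebra, and so inherit its relations among the raising
operators and among the lowering operators. There are also diagrammatic
presentations over $\Z$, as in \cite{BEEO}, in which $n$ is allowed to
vary.

In this paper we remove the restriction on the ring and the relations
among raising (or lowering) operators at the same time. We prove that
every generalized $q$-Schur algebra, over every $R$, is presented by the
weight relations and the rule for moving $E_i^{(a)}$ past $F_j^{(b)}$
(Theorem \ref{thm:finite}). Even the formula for $E_i^{(a)}E_i^{(b)}$ is
a consequence. Next we remove the hypothesis of finite type: for any
symmetrizable Cartan matrix, locally nilpotent operators which obey this
rule define a module for Lusztig's quantum group (Theorem \ref{thm:KM}).
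Graded spaces with such operators were studied by Fiebig \cite{Fi}, who
in finite type identified a semisimple category of them with the
semisimple representations of the quantum group.

The extension to infinite type depends on a presentation of Lusztig's
integral form $\f_\A$ by divided powers of the simple root vectors
(Theorem \ref{thm:serre}). In finite type Lusztig \cite{Lu0} presented
$\f_\A$ using all the root vectors, and Takeuchi \cite{Ta} gave a
presentation of Serre type for the hyperalgebra of a reductive group. We
know of no earlier proof of Theorem \ref{thm:serre} in general.

The affine $q$-Schur algebra $\hS(n,d)$ is not covered by these theorems,
because the Chevalley generators fail to generate it when $n\le d$. Over
$\Q(v)$ it was presented for $n>d$ by Doty and Green \cite{DGr} and by
McGerty \cite{Mc}, and for $n=d$ by Deng, Du and Fu
\cite[Thm.~5.3.5]{DDF}, who left the case $n<d$ open
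\cite[Rem.~5.3.6]{DDF}. Fu and Liu \cite{FL} treated all $n\ge2$ and all
$d$, but only over $\Q$ and at $q=1$. We give a finite presentation for
all $n$ and $d$ over $\Z[q]$ (Theorem \ref{thm:affine}). Once again the
only relations, apart from those recording weights, describe the product
of a raising operator and a lowering operator.

Our proofs draw on several earlier ideas. Rouquier's observation rests on
the fact that a finite dimensional $\mathfrak{sl}_2$-module has no
highest weight vector of negative weight (see \cite[Cor.~4.3.2]{CG});
Lemma \ref{lem:commutant} is a version of this argument which needs no
division and no adjoint action. To control the imaginary directions in
infinite type we filter highest weight modules by Demazure modules and
use Kashiwara's results \cite{Ka2}, much as in the proof of Kempf's
vanishing theorem in \cite{RH}. In the affine case we use the radical
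filtration, familiar from the Hall algebra of the cyclic quiver
\cite{VV}, together with an invertible shift which plays the part of
Garside's element in the braid group \cite{Ga}.

In the final section we find generators for the kernel of the map from
the quantum loop algebra of $\gl_n$ onto $\hS(n,d)$, give a short
construction of the quantum Frobenius maps, and work out an example.

\section{Main results: finite and Kac--Moody types}\label{sec:main}

Our reference for quantum groups is \cite{Lu1}. Fix a Cartan datum
$(I,\cdot)$ and a root datum of that type, with weight lattice $X$,
simple roots $\alpha_i$ and Weyl group $W$. We write $\pr{i}{\lambda}$
for the value of the $i$th simple coroot on $\lambda\in X$, and set
$a_{ij}=\pr{i}{\alpha_j}$, $v_i=v^{i\cdot i/2}$, and
\[
\qb{m}{t}_i=\prod_{s=1}^t\frac{v_i^{m-s+1}-v_i^{-m+s-1}}{v_i^s-v_i^{-s}}
\in\A\qquad(m\in\Z,\ t\in\N).
\]
Let $\f$ be the $\Q(v)$-algebra generated by $\theta_i$ ($i\in I$)
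subject to the quantum Serre relations, and let $\f_\A$ be the
$\A$-subalgebra generated by the divided powers $\theta_i^{(a)}$. Let
$\Ud$ be the modified quantized enveloping algebra and $\Ud_\A$ its
integral form. A subscript $R$ denotes base change from $\A$ to a
commutative $\A$-algebra $R$.

We call the root datum \emph{regular} if the simple roots are linearly
independent and so are the simple coroots. In that case each dominant
$\lambda$ gives a simple $\Ud$-module $V(\lambda)$ with highest weight
vector $\eta$, and we set $V_\A(\lambda)=\Ud_\A\eta$. This is a free
$\A$-module.

Suppose first that the datum is of finite type, hence regular. Let $\pi$
be a finite \emph{saturated} set of dominant weights; that is, $\pi$
contains every dominant weight which lies below one of its members. Let
$S_\A(\pi)$ be the image of $\Ud_\A$ in
$\prod_{\lambda\in\pi}\End V(\lambda)$. The generalized $q$-Schur algebra
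over $R$ is $S_R(\pi)=R\otimes_\A S_\A(\pi)$; see \cite{Do}. If the root
datum is that of $\gl_n$ and $\pi$ is the set of partitions of $d$ with
at most $n$ parts, then $W\pi$ is the set $\Lambda(n,d)$ of compositions
of $d$ into $n$ nonnegative parts, and $S_R(\pi)=S_R(n,d)$ by \cite{Du}.

\begin{thm}\label{thm:finite}
For every commutative $\A$-algebra $R$, the algebra $S_R(\pi)$ is the
associative $R$-algebra with $1$ given by generators $1_\lambda$
($\lambda\in W\pi$) and $E_i^{(a)}$, $F_i^{(a)}$ ($i\in I$, $a\ge1$),
subject to the relations
\begin{gather}
1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\qquad
\textstyle\sum_\lambda1_\lambda=1,\tag{C1}\label{C1}\\
E_i^{(a)}1_\lambda=1_{\lambda+a\alpha_i}E_i^{(a)},\qquad
F_i^{(a)}1_\lambda=1_{\lambda-a\alpha_i}F_i^{(a)},\tag{C2}\label{C2}\\
E_i^{(a)}F_j^{(b)}1_\lambda=F_j^{(b)}E_i^{(a)}1_\lambda\qquad(i\ne j),
\tag{C3}\label{C3}\\
E_i^{(a)}F_i^{(b)}1_\lambda=\sum_{t=0}^{\min(a,b)}
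\qb{a-b+\pr{i}{\lambda}}{t}_iF_i^{(b-t)}E_i^{(a-t)}1_\lambda .
\tag{C4}\label{C4}
\end{gather}
Here $\lambda$ runs over $X$, with the conventions $1_\lambda=0$ for
$\lambda\notin W\pi$ and $E_i^{(0)}=F_i^{(0)}=1$.
\end{thm}

In the theorem $E_i^{(a)}$ is merely a symbol, unrelated at first to the
powers of $E_i=E_i^{(1)}$. If all nonzero quantum integers are invertible
in $R$, then the theorem shows that $E_i$, $F_i$, $1_\lambda$ generate,
and \eqref{C3}, \eqref{C4} reduce to the case $a=b=1$. Thus we recover
\cite[Theorems 1.4 and 2.4]{DG1} and their refinements in \cite{Do,DG2}.

Now let the root datum be arbitrary; it need be neither regular nor of
finite type. Consider the quiver with vertex set $X$ and arrows
\[
E_i^{(a)}1_\lambda\colon\lambda\to\lambda+a\alpha_i,\qquad
F_i^{(a)}1_\lambda\colon\lambda\to\lambda-a\alpha_i\qquad(a\ge1).
\]
Let $T_R(X)$ be its path algebra over $R$ modulo \eqref{C3} and
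\eqref{C4}. For $P\subseteq X$, let $T_R(P)$ be the quotient of $T_R(X)$
by the ideal generated by the $1_\lambda$ with $\lambda\notin P$. The
algebra presented in Theorem \ref{thm:finite} is $T_R(W\pi)$. Since
\eqref{C3} and \eqref{C4} hold in $\Ud_\A$ \cite[23.1.3]{Lu1}, there is a
surjection $T_R(X)\to\Ud_R$.

All modules $M$ are assumed to satisfy $M=\bigoplus_\lambda1_\lambda M$.
We call a $T_R(X)$-module \emph{integrable} if, for each $y\in M$ and
each $i$, all but finitely many words in the letters $E_i^{(a)}$
($a\ge1$) annihilate $y$, and likewise for the letters $F_i^{(a)}$. For
$\Ud_R$-modules this is the usual notion.

\begin{thm}\label{thm:KM}
For every root datum and every commutative $\A$-algebra $R$, the action
of $T_R(X)$ on an integrable module factors through $\Ud_R$.
Consequently, if $P\subseteq X$ meets each line $\lambda+\Z\alpha_i$ in a
finite set, then
\[
T_R(P)\cong\Ud_R/(1_\lambda:\lambda\notin P).
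\]
\end{thm}

Without integrability, relations among the lowering operators must be
supplied. The next result says which ones suffice.

\begin{thm}\label{thm:serre}
For every Cartan datum, $\f_\A$ is the $\A$-algebra given by generators
$\theta_i^{(a)}$ ($i\in I$, $a\ge1$), with $\theta_i^{(0)}=1$, and
relations
\begin{gather}
\theta_i^{(a)}\theta_i^{(b)}=\qb{a+b}{a}_i\theta_i^{(a+b)},
\tag{S1}\label{S1}\\
\sum_{r+s=m}(-1)^rv_i^{\,r(1-m-a_{ij}p)}\,
\theta_i^{(r)}\theta_j^{(p)}\theta_i^{(s)}=0,\tag{S2}\label{S2}
\end{gather}
where in \eqref{S2} we take $i\ne j$, $p\ge1$ and $m>-a_{ij}p$.
\end{thm}

The relations \eqref{S2} are Lusztig's higher order quantum Serre
relations, which hold in $\f$ by \cite[7.1.5]{Lu1}.

\begin{remark}
In Theorem \ref{thm:KM} it is not enough to assume that the weights are
bounded above. In \S\ref{sec:proofs} we meet such a module on which the
$F_i^{(a)}$ generate a free algebra. In Theorem \ref{thm:serre} the
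ordinary Serre relations are not enough. If $a_{ij}=0$ they imply,
together with \eqref{S1}, only that
$\theta_i^{(2)}\theta_j-\theta_j\theta_i^{(2)}$ is annihilated by
$v_i+v_i^{-1}$.
\end{remark}

\section{Main results: affine case}\label{sec:affmain}

Fix $n\ge1$ and $d\ge0$. We regard elements of $\N^n$ as $n$-periodic
sequences indexed by $\Z$. Let $\Theta$ be the set of $\Z\times\Z$
matrices $A=(A_{ij})$ over $\N$ such that $A_{i+n,j+n}=A_{ij}$ and
$\sum_{1\le i\le n}\sum_{j}A_{ij}=d$. The row sums $\ro(A)$ and column
sums $\co(A)$ lie in $\Lambda(n,d)$.

We recall the definition of the affine $q$-Schur algebra from
\cite[\S1]{Lu2}; see also \cite[Ch.~3]{DDF}. Let $\FF$ be a finite field
and $V$ a free $\FF[\epsilon,\epsilon^{-1}]$-module of rank $d$. A
\emph{lattice} is the $\FF[\epsilon]$-span of a basis of $V$. A
\emph{chain} is a sequence of lattices $L=(L_i)_{i\in\Z}$ with
$L_{i-1}\subseteq L_i$ and $L_{i-n}=\epsilon L_i$. For any two chains
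$L,L'$ there is a decomposition $V=\bigoplus V_{kl}$ into
$\FF$-subspaces, with $\epsilon V_{kl}=V_{k-n,l-n}$, such that
\begin{equation}\label{eq:split}
L_i=\bigoplus_{k\le i,\ l\in\Z}V_{kl},\qquad
L'_j=\bigoplus_{k\in\Z,\ l\le j}V_{kl}.
\end{equation}
The matrix $(\dim V_{kl})\in\Theta$ is the \emph{position} of $(L,L')$.
The algebra $\hS=\hS(n,d)$ is the free $\Z[q]$-module with basis
$\{e_A\}_{A\in\Theta}$, multiplied as follows. The coefficient of $e_A$
in $e_Be_C$ is the polynomial whose value at $q=|\FF|$, for $(L,L')$ in
position $A$, is the number of chains $L''$ with $(L,L'')$ in position
$B$ and $(L'',L')$ in position $C$.

A matrix is \emph{tridiagonal} if $A_{ij}=0$ whenever $|i-j|>1$. We then
put $A^+=(A_{i,i+1})_i$ and $A^-=(A_{i+1,i})_i$, both in $\N^n$. A
tridiagonal matrix is \emph{upper} (resp., \emph{lower})
\emph{bidiagonal} if $A^-=0$ (resp., $A^+=0$). We write $\binom{m}{c}_q$
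for the number of $c$-dimensional subspaces of $\FF_q^m$, a polynomial in
$q$.

\begin{thm}\label{thm:affine}
For all $n\ge1$ and $d\ge0$, the algebra $\hS(n,d)$ is the associative
$\Z[q]$-algebra with $1$ on generators $t_A$, one for each tridiagonal
$A\in\Theta$, with the following relations. Put
$1_\lambda=t_{\operatorname{diag}(\lambda)}$, and for $x,y\in\N^n$ put
\[
E_x=\sum_{A^+=x,\ A^-=0}t_A,\qquad F_y=\sum_{A^+=0,\ A^-=y}t_A .
\]
The relations are
\begin{gather}
1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\qquad
\textstyle\sum_\lambda1_\lambda=1,\qquad
t_A=1_{\ro(A)}t_A1_{\co(A)},\tag{A1}\label{A1}\\
E_xF_y=\sum_{c,A}\ \prod_{i=1}^n\binom{A_{ii}}{c_i}_q\,t_A,
\tag{A2}\label{A2}\\
F_yE_x=\sum_{c,A}\ \prod_{i=1}^n\binom{A_{i+1,i+1}}{c_i}_q\,t_A,
\tag{A3}\label{A3}
\end{gather}
where the last two sums are over all $c\in\N^n$ and all tridiagonal
$A\in\Theta$ with $A^+=x-c$ and $A^-=y-c$. The isomorphism sends $t_A$ to
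$e_A$.
\end{thm}

By base change the same presentation holds over any commutative ring, for
any value of $q$, invertible or not. It is finite, since both sides of
\eqref{A2} and \eqref{A3} vanish when some $x_i$ or $y_i$ exceeds $d$.

\begin{remark}
Relation \eqref{A2} is unitriangular, so it can be solved for the $t_A$
in terms of the products $1_\lambda E_xF_y$. Eliminating the $t_A$ leaves
a presentation on the generators $1_\lambda$, $E_x$, $F_y$ alone. Up to
normalization, $E_x$ and $F_y$ are the images of the semisimple
generators of the double Ringel--Hall algebra \cite{DDF,DF}. We do not
attempt to rewrite the relations in terms of Chevalley generators and
central elements, which are the generators used in
\cite[Thm.~2.3.1]{DDF} over $\Q(v)$.
\end{remark}

\section{The algebra $T$}\label{sec:T}

In \S\S\ref{sec:T}--\ref{sec:proofs} we take $R=\A$ and omit it from the
notation $T_R(P)$. This loses nothing, because presentations are
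preserved by base change and a $T_R(X)$-module is a $T(X)$-module with a
commuting action of $R$. The word ``module'' will mean $T(X)$-module.
When $i$ is fixed we drop it from the notation, and we call
$\pr{i}{\lambda}$ the \emph{$i$-weight} of a vector in $1_\lambda M$.

Fix $i$, and put $\Phi_m(z)=\sum_{t\ge0}\qb{m}{t}z^t$ for $m\in\Z$. For
$m\ge0$ the $q$-binomial theorem gives
\begin{equation}\label{eq:Phi}
\Phi_m(z)=\prod_{s=0}^{m-1}(1+v_i^{m-1-2s}z)=z^m\Phi_m(z^{-1}),\qquad
\Phi_{-m}(z)=\Phi_m(z)^{-1}.
\end{equation}
The integer $a-b+\pr{i}{\lambda}$ is unchanged when $(a,b)$ is replaced
by $(a-t,b-t)$. So \eqref{eq:Phi} inverts \eqref{C4}, giving
\[
F^{(b)}E^{(a)}1_\lambda=\sum_t\qb{b-a-\pr{i}{\lambda}}{t}
E^{(a-t)}F^{(b-t)}1_\lambda .
\]
Hence $T(X)$ has an automorphism $\omega$ which interchanges $E_i^{(a)}$
with $F_i^{(a)}$ for all $i,a$ and sends $1_\lambda$ to $1_{-\lambda}$.
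Twisting by $\omega$ preserves integrability. It is immediate from the
relations that $T(X)$ also has an anti-automorphism $*$ which
interchanges $E_i^{(a)}$ with $F_i^{(a)}$ and fixes each $1_\lambda$.
Finally, \eqref{C3} and \eqref{C4} show that $T(X)$ is spanned by words
in which every $F$ stands to the left of every $E$.

\begin{lem}\label{lem:identity}
Let $y$ be a weight vector in an integrable module, and let $m\ge0$.
\begin{itemize}
\item[(a)] If $y$ has $i$-weight $m$, then
$y=\sum_{t\ge0}\qb{-m}{t}E^{(m+t)}F^{(m+t)}y$.
\item[(b)] If $y$ has $i$-weight $-m$, then
$y=\sum_{t\ge0}\qb{-m}{t}F^{(m+t)}E^{(m+t)}y$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), put $\sigma(z)=\sum_bE^{(b)}F^{(b)}y\,z^b$ and
$\tau(z)=\sum_bF^{(b)}E^{(b)}y\,z^b$. These are polynomials, by
integrability, and \eqref{C4} with $a=b$ says that $\sigma=\Phi_m\tau$.
By \eqref{eq:Phi} we get $\tau(z)=z^{-m}\Phi_{-m}(z^{-1})\sigma(z)$ as
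Laurent series in $z^{-1}$. Comparing coefficients of $z^0$ proves (a).
Twisting by $\omega$ gives (b).
\end{proof}

\begin{lem}\label{lem:commutant}
Let $M$ be an integrable module. Let $\xi\colon M\to M$ be an $\A$-linear
map which shifts all weights by some $\beta\in X$ with
$\pr{i}{\beta}<0$. If $\xi$ commutes with $E_i^{(a)}$ for all $a$, then
$\xi=0$.
\end{lem}

\begin{proof}
Put $k=-\pr{i}{\beta}>0$, and suppose that $\xi(y_0)\ne0$ for some weight
vector $y_0$. Let $N$ be the span of all words in the $E^{(a)}$,
$F^{(a)}$ applied to $y_0$. By \eqref{C4} and integrability, $N$ has only
finitely many weights. Choose a weight vector $y\in N$ with
$\xi(y)\ne0$ whose $i$-weight $m$ is as small as possible.

If $m>0$, then Lemma \ref{lem:identity}(a) writes $y$ as a combination of
vectors $E^{(b)}y'$, where $y'\in N$ has $i$-weight less than $m$. This
forces $\xi(y)=0$. Hence $m\le0$, and $\xi(y)$ has negative $i$-weight
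$m-k$. By Lemma \ref{lem:identity}(b) there is $a\ge k-m$ such that
$\xi(E^{(a)}y)=E^{(a)}\xi(y)\ne0$.

The vector $E^{(a)}y$ has $i$-weight $m+2a\ge a+k$. By Lemma
\ref{lem:identity}(a) it is a combination of vectors
$E^{(b)}F^{(b)}E^{(a)}y$ with $b\ge a+k>a$. Each $F^{(b)}E^{(a)}y$ lies
in $N$ and has $i$-weight less than $m$, so it is killed by $\xi$. Thus
$\xi(E^{(a)}y)=0$, a contradiction.
\end{proof}

\section{Straightening}\label{sec:straight}

Let $\F$ be the free $\A$-algebra on symbols $\theta_{i,a}$ ($i\in I$,
$a\ge1$), and set $\theta_{i,0}=1$. We grade $\F$ by $\N I$, giving
$\theta_{i,a}$ degree $ai$. For $x\in\F$ we write $x^+$ and $x^-$ for the
operators obtained by substituting $E_i^{(a)}$, respectively $F_i^{(a)}$,
for $\theta_{i,a}$.

Let $J$ be the kernel of the map $\F\to\f_\A$ which sends $\theta_{i,a}$
to $\theta_i^{(a)}$. Let $J'\subseteq J$ be the ideal generated by the
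relations \eqref{S1} and \eqref{S2}. Theorem \ref{thm:serre} asserts that
$J'=J$. For each $i$, let $\F_i$ be the span of the words
\[
\theta_{i,r}\theta_{i,s},\qquad\theta_{i,r}\theta_{j,p}\theta_{i,s}
\qquad(r,s\ge0,\ p\ge1,\ j\ne i),
\]
and set $J_i=J\cap\F_i$.

\begin{lem}\label{lem:D}
Given $i\in I$, $c\in\N$ and $\lambda\in X$, there are $\A$-linear maps
$D_0=\mathrm{id},D_1,\dots,D_c$ from $\F$ to itself, with $D_u$ lowering
degrees by $ui$, such that in $T(X)$
\[
E_i^{(c)}x^-1_\lambda=\sum_{u=0}^cD_u(x)^-E_i^{(c-u)}1_\lambda
\qquad(x\in\F).
\]
Moreover, $D_u(J_j)\subseteq J_j$ for all $u$ and all $j\in I$.
\end{lem}

\begin{proof}
For a word $x$, define $D_u(x)$ by moving $E_i^{(c)}$ to the right one
letter at a time, using \eqref{C3} and \eqref{C4}. Then $D_u(x)$ is a
combination of words obtained from $x$ by lowering the indices $a$ of
some letters $\theta_{i,a}$. Hence $D_u$ preserves each $\F_j$.

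The displayed formula also holds in $\Ud$, where its left side vanishes
if $x\in J$. The map $\f\otimes\f\to\Ud1_\lambda$ given by
$x\otimes x'\mapsto x^-x'^+1_\lambda$ is bijective \cite[23.2.1]{Lu1},
and the $\theta_i^{(c-u)}$ are linearly independent. So $D_u(x)\in J$ for
every $u$.
\end{proof}

\begin{lem}\label{lem:Ji}
\textup{(a)} The ideal $J'$ is generated by the $J_i$ ($i\in I$).

\noindent\textup{(b)} If $x\in J_i$ is nonzero and homogeneous of degree
$\sum_j\nu_jj$, then $\sum_j\nu_ja_{ij}>0$.
\end{lem}

\begin{proof}
The generators of $J'$ lie in the $J_i$, so for (a) we must show that
$J_i\subseteq J'$. Let $x\in J_i$ be nonzero and homogeneous. If its
degree is $mi$, then $m>0$, and by \eqref{S1} we have
$x\equiv c\,\theta_{i,m}$ modulo $J'$. Since $\theta_i^{(m)}\ne0$ we get
$c=0$. This proves both assertions for such $x$.

Now let $x$ have degree $mi+pj$ with $j\ne i$ and $p\ge1$. Put
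$N=-a_{ij}p$. The coefficient of $\theta_i^{(m)}\theta_j^{(p)}$ in
\eqref{S2} is a unit. By \eqref{S1}, \eqref{S2} and induction on the left
exponent, every word of $\F_i$ of this degree is therefore congruent
modulo $J'$ to a combination of the words
\begin{equation}\label{eq:reduced}
\theta_{i,r}\theta_{j,p}\theta_{i,m-r}\qquad(0\le r\le\min(m,N)).
\end{equation}
We claim that these words have linearly independent images in $\f$. This
gives $x\in J'$. It also gives $m>N$, since otherwise $x$ would itself be
a combination of the words \eqref{eq:reduced}. Then $2m-N>0$, which is
(b).

To prove the claim, suppose there is a nontrivial dependence relation.
Let $r$ be the largest index occurring in it, and put $s=m-r$. The claim
involves only the Cartan datum, so we may choose a regular root datum
having a dominant weight $\lambda$ with $\pr{i}{\lambda}=s$ and
$\pr{j}{\lambda}\ge p$. Apply the relation to $\eta\in V(\lambda)$. As
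$F_i^{(s')}\eta=0$ for $s'>s$, we obtain $F_i^{(r)}z=0$, where
$z=F_j^{(p)}F_i^{(s)}\eta$. Now $E_i^{(s)}z=F_j^{(p)}\eta$ is nonzero, is
killed by $E_i$, and has $i$-weight $N+s$. So $z$, which has $i$-weight
$N-s$, has a nonzero component in the isotypic part of highest weight
$N+s$ for the $i$th quantum $\mathfrak{sl}_2$. Since $r\le N$, the
operator $F_i^{(r)}$ does not kill that component. This contradiction
proves the claim.
\end{proof}

\begin{prop}\label{prop:Jprime}
If $x\in J'$, then $x^+$ and $x^-$ act as zero on every integrable
module.
\end{prop}

\begin{proof}
Using $\omega$ and Lemma \ref{lem:Ji}(a), it is enough to treat $x^-$ for
a nonzero homogeneous $x\in J_i$. We use induction on the degree. By
Lemma \ref{lem:D} and the inductive hypothesis, $D_u(x)^-$ acts as zero
for $u>0$. Hence $x^-$ commutes with every $E_i^{(c)}$ on the module. By
Lemma \ref{lem:Ji}(b) it lowers $i$-weights, so it is zero by Lemma
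\ref{lem:commutant}.
\end{proof}

\section{Highest weight modules}\label{sec:hw}

In this section the root datum is regular and $\lambda$ is dominant. Let
$B$ be the crystal of $V(\lambda)$, with highest element $b_\lambda$ and
operators $\tilde f_i$. The global basis $\{G(b)\}_{b\in B}$ is an
$\A$-basis of $V_\A(\lambda)$ \cite{Ka1}. For each $i$, the set $B$ is a
disjoint union of $i$-strings $\{b_0,\dots,b_l\}$, where
$b_a=\tilde f_i^{\,a}b_0$. We call $b_0$ the \emph{head} and $l$ the
\emph{length} of the string; the vector $G(b_a)$ has $i$-weight $l-2a$.
We need two results of Kashiwara
\cite[\S3.1 and Propositions 3.2.3, 3.3.5]{Ka2}.

\smallskip\noindent
(K1) Fix $i$. Let $V^l$ be the $\A$-span of those $G(b)$ for which the
$i$-string of $b$ has length at least $l$. Then $V^l$ is stable under all
$E_i^{(a)}$ and $F_i^{(a)}$. For a string of length $l$ and
$0\le a\le l$ we have
\[
F_i^{(a)}G(b_0)\equiv G(b_a),\qquad E_i^{(a)}G(b_l)\equiv G(b_{l-a})
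\pmod{V^{l+1}}.
\]

\noindent
(K2) For a sequence $\ii=(i_1,\dots,i_k)$ in $I$, let $B_\ii$ be the
finite set of elements of $B$ of the form
$\tilde f_{i_1}^{\,a_1}\cdots\tilde f_{i_k}^{\,a_k}b_\lambda$. Then the
$G(b)$ with $b\in B_\ii$ form a basis of the $\Q(v)$-span of the vectors
$F_{i_1}^{a_1}\cdots F_{i_k}^{a_k}\eta$. For every $i$, each $i$-string
meets $B_\ii$ in the empty set, in its head alone, or in the whole
string.

\smallskip
In \cite{Ka2} the sequence $\ii$ is a reduced expression. The general
case follows, since the Demazure module and crystal of $w\in W$ are
stable under $F_i$ and $\tilde f_i$ when $s_iw<w$. We also note that a
vector in $V_\A(\lambda)$ of $i$-weight greater than $l$ lies in
$V^{l+1}$.

\begin{prop}\label{prop:universal}
Let $M$ be an integrable module, and let $y\in1_\lambda M$ be killed by
all $E_i^{(a)}$ with $a\ge1$. Then there is a module homomorphism
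$V_\A(\lambda)\to M$ which sends $\eta$ to $y$.
\end{prop}

\begin{proof}
Replace $M$ by the submodule of $M\oplus V_\A(\lambda)$ generated by
$(y,\eta)$, and $y$ by this generator. We then have a homomorphism
$\phi\colon M\to V_\A(\lambda)$ with $\phi(y)=\eta$, and it suffices to
prove that $\phi$ is injective.

Let $M_\ii$ be the span of the vectors
$F_{i_1}^{(a_1)}\cdots F_{i_k}^{(a_k)}y$ with all $a_s\ge0$. By
\eqref{C3} and \eqref{C4} it is stable under every $E_j^{(c)}$. Each
element of $M$ lies in some $M_\ii$. So it is enough to prove:
\[
\text{$\phi$ maps $M_\ii$ bijectively onto }
\textstyle\bigoplus_{b\in B_\ii}\A\,G(b).
\]
This is clear for the empty sequence. We assume it for $\ii$ and prove it
for $\ii'=(i,i_1,\dots,i_k)$.

For $b\in B_\ii$, let $g(b)\in M_\ii$ be the preimage of $G(b)$. Put
\[
N^l=M_\ii\cap\phi^{-1}(V^l),\qquad Z^l=\sum_{a\ge0}F^{(a)}N^l .
\]
Then $N^l$ is spanned by those $g(b)$ whose string has length at least
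$l$, and it is stable under the $E^{(a)}$. Hence $Z^l$ is stable under
the $E^{(a)}$ by \eqref{C4}. It is stable under the $F^{(a)}$ because
\eqref{S1} holds on $M$, by Proposition \ref{prop:Jprime}. We have
$Z^0=M_{\ii'}$, and $Z^l=0$ for large $l$.

Let $\{b_0,\dots,b_l\}$ be a string of length $l$ which meets $B_\ii$. By
(K2) it has $b_0\in B_\ii$; put $g=g(b_0)$. All congruences below are
modulo $Z^{l+1}$. For $a>0$ we have $E^{(a)}g\in N^{l+1}$, so
$E^{(a)}g\equiv0$. By \eqref{C4} it follows that
$E^{(c)}F^{(a)}g\equiv0$ whenever $c>a$. If $a>l$, then $F^{(a)}g$ has
$i$-weight $-(2a-l)$, and $2a-l>a$. Lemma \ref{lem:identity}(b) therefore
gives
\begin{equation}\label{eq:top}
F^{(a)}g\equiv0\qquad(a>l).
\end{equation}
Suppose now that the whole string lies in $B_\ii$, and put $h=g(b_l)$. By
(K1) and the injectivity of $\phi$ on $M_\ii$, we have
$E^{(a)}h\equiv g(b_{l-a})$ for $a\le l$ and $E^{(a)}h\equiv0$ for $a>l$.
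Lemma \ref{lem:identity}(b) gives
$h\equiv F^{(l)}E^{(l)}h\equiv F^{(l)}g$. Then by \eqref{C4}
\begin{equation}\label{eq:string}
g(b_{l-a})\equiv E^{(a)}F^{(l)}g\equiv F^{(l-a)}g\qquad(0\le a\le l).
\end{equation}

By (K2), \eqref{S1}, \eqref{eq:top} and \eqref{eq:string}, the quotient
$Z^l/Z^{l+1}$ is spanned by the vectors $F^{(a)}g(b_0)$, where
$0\le a\le l$ and $b_0$ is the head of a string of length $l$ meeting
$B_\ii$. Letting $l$ vary, we obtain a spanning family for $M_{\ii'}$. It
is indexed by the union of the $i$-strings which meet $B_\ii$, and this
union is $B_{\ii'}$.

The images $F^{(a)}G(b_0)$ of these vectors lie in
$\bigoplus_{b\in B_{\ii'}}\A\,G(b)$, by (K2). By (K1) they are related to
the basis $\{G(b)\}_{b\in B_{\ii'}}$ by a unitriangular matrix. Thus
$\phi$ carries a spanning family of $M_{\ii'}$ to a basis of this
$\A$-module, which completes the induction.
\end{proof}

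\section{Proof of Theorems \ref{thm:finite}, \ref{thm:KM} and
\ref{thm:serre}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $T=T(W\pi)$. It is an integrable module over itself, and it maps onto
$S_\A(\pi)$. By the density theorem, $\Q(v)\otimes S_\A(\pi)$ has
dimension $D(\pi)=\sum_{\lambda\in\pi}(\dim V(\lambda))^2$. It therefore
suffices to show that $T$ is spanned over $\A$ by $D(\pi)$ elements, for
their images must then be linearly independent. As in \cite{DG2}, we
remove one weight at a time. The case $\pi=\emptyset$ is trivial. Let
$\lambda$ be maximal in $\pi$.

For $a\ge1$ we have $\lambda+a\alpha_i\notin W\pi$, so
$E_i^{(a)}1_\lambda=0$. By Proposition \ref{prop:universal}, $T1_\lambda$
is a quotient of $V_\A(\lambda)$, and so is spanned by $\dim V(\lambda)$
elements. Applying $*$ gives the same bound for $1_\lambda T$. Hence
$T1_\lambda T$ is spanned by $(\dim V(\lambda))^2$ elements.

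Let $\mu\in W\lambda$ with $\mu\ne\lambda$, and choose $i$ such that
$m=-\pr{i}{\mu}>0$. We claim that $\mu+(m+t)\alpha_i\notin W\pi$ for
$t>0$. Otherwise this weight lies in $W\lambda'$ for some
$\lambda'\in\pi$, and $\mu$ lies strictly between it and its reflection
$\mu-t\alpha_i$. Then $\mu$ is a weight of $V(\lambda')$ which is not
extremal, so $\lambda<\lambda'$, contrary to the choice of $\lambda$.
Lemma \ref{lem:identity}(b) now gives
$1_\mu=F_i^{(m)}1_{s_i\mu}E_i^{(m)}$. Since $s_i\mu>\mu$, it follows by
induction that $1_\mu\in T1_\lambda T$ for all $\mu\in W\lambda$.

Thus $T/T1_\lambda T=T(W\pi')$, where $\pi'=\pi-\{\lambda\}$ is
saturated. Induction on $|\pi|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
Choose a regular root datum and a dominant weight $\lambda$. We make $\F$
into a module in which $1$ has weight $\lambda$. Let $F_j^{(b)}$ act as
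left multiplication by $\theta_{j,b}$. Define $E_i^{(a)}$ on words by
induction on their length: $E_i^{(a)}1=0$ for $a\ge1$, and
$E_i^{(a)}(\theta_{j,b}x)$ is given by the right side of \eqref{C3} or
\eqref{C4} applied to $x$. Since $\F$ is free this is well defined, and
the relations hold by construction. Put
\[
K=\sum_{i\in I}\ \sum_{a>\pr{i}{\lambda}}\F\,\theta_{i,a}.
\]

By Lemmas \ref{lem:D} and \ref{lem:Ji}(a), the ideal $J'$ is a submodule.
So is $K$. Indeed, for $c\ge1$ we have $E_j^{(c)}\theta_{i,a}=0$ if
$j\ne i$ or $c>a$, and otherwise
\[
E_i^{(c)}\theta_{i,a}=\qb{c-a+\pr{i}{\lambda}}{c}_i\theta_{i,a-c}.
\]
The coefficient vanishes when $a>\pr{i}{\lambda}\ge a-c$. So
$E_j^{(c)}\theta_{i,a}\in K$ for $a>\pr{i}{\lambda}$, and Lemma
\ref{lem:D} does the rest.

The module $M=\F/(J'+K)$ is integrable. The condition on the $E_i^{(a)}$
is clear from the grading. In view of \eqref{S1}, the condition on the
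$F_i^{(a)}$ says that the image of each word $x$ is killed by $F_i^{(m)}$
for all large $m$. For $x=1$ this holds by the definition of $K$. It
passes from $x$ to $\theta_{j,p}x$ by \eqref{S1} if $j=i$. If $j\ne i$,
it passes because $\theta_{i,m}\theta_{j,p}$ is congruent modulo $J'$ to
a combination of the words \eqref{eq:reduced}.

Now let $x\in J$ be homogeneous of degree $\sum\nu_ii$, and choose
$\lambda$ with $\pr{i}{\lambda}\ge\nu_i$ for all $i$. Since $x^-\eta=0$
in $V_\A(\lambda)$, Proposition \ref{prop:universal} shows that $x^-$
kills the image of $1$ in $M$. That is, $x\in J'+K$. But $K$ is zero in
the degree of $x$, so $x\in J'$. Hence $J=J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
Let $T'$ be the quotient of $T(X)$ by the ideal generated by all
$x^\pm1_\lambda$ with $x\in J$. By Proposition \ref{prop:Jprime} and
Theorem \ref{thm:serre}, the action on an integrable module factors
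through $T'$. The algebra $T'$ is spanned by the elements
$x^-x'^+1_\lambda$, where $x,x'$ run over an $\A$-basis of $\f_\A$. Their
images in $\Ud_\A$ form a basis \cite[23.2.1--2]{Lu1}. So
$T'\cong\Ud_\A$, which proves the first assertion.

If $P$ meets each line $\lambda+\Z\alpha_i$ in a finite set, then $T(P)$
is an integrable module under left multiplication. So the kernel of
$T(X)\to\Ud_\A$ annihilates $T(P)$, and hence has image zero in $T(P)$.
The second assertion follows.
\end{proof}

\section{The algebra $\hT$}\label{sec:hT}

We now take up the affine case. Let $\hT$ be the algebra presented in
Theorem \ref{thm:affine}. We use the symbols $1_\lambda$, $E_x$, $F_y$
also for the elements of $\hS$ defined by the same formulas with $e_A$ in
place of $t_A$.

Let $(L,L')$ be in position $A$. The following facts can be read off from
\eqref{eq:split}. The matrix $A$ is tridiagonal if and only if
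$L_{i-1}+L'_{i-1}\subseteq L_i\cap L'_i$ for all $i$, and then
\begin{gather*}
\dim L_i/(L_i\cap L'_i)=A^+_i,\qquad\dim L'_i/(L_i\cap L'_i)=A^-_i,\\
\dim(L_i\cap L'_i)/(L_{i-1}+L'_{i-1})=A_{ii}.
\end{gather*}
It is upper bidiagonal if and only if
$L_{i-1}\subseteq L'_i\subseteq L_i$ for all $i$, and lower bidiagonal if
and only if $L_i\subseteq L'_i\subseteq L_{i+1}$ for all $i$.

\begin{lem}\label{lem:psi}
There is an algebra homomorphism $\psi\colon\hT\to\hS$ with
$\psi(t_A)=e_A$.
\end{lem}

\begin{proof}
Relation \eqref{A1} is clear. The coefficient of $e_A$ in $E_xF_y$ counts
the chains $L''$ such that
\[
L_{i-1}+L'_{i-1}\subseteq L''_i\subseteq L_i\cap L'_i,\qquad
\dim L_i/L''_i=x_i,\qquad\dim L'_i/L''_i=y_i .
\]
There are none unless $A$ is tridiagonal and $x-A^+=y-A^-=c$ for some
$c\in\N^n$. In that case we must choose, independently for $1\le i\le n$,
a subspace of codimension $c_i$ in a space of dimension $A_{ii}$. Every
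such choice gives a chain. This proves \eqref{A2}. For $F_yE_x$ the
conditions are instead
\[
L_i+L'_i\subseteq L''_i\subseteq L_{i+1}\cap L'_{i+1},\qquad
\dim L''_i/L_i=y_i,\qquad\dim L''_i/L'_i=x_i .
\]
Now we choose a subspace of dimension $c_i$ in a space of dimension
$A_{i+1,i+1}$, which proves \eqref{A3}.
\end{proof}

Let $\MM\subseteq\hT$ be the $\Z[q]$-span of all the generators $t_A$.
Let $\UU$ and $\LL$ be the spans of those $t_A$ with $A$ upper,
respectively lower, bidiagonal. Both contain $1$. Since the $e_A$ are
linearly independent, $\psi$ is injective on $\MM$.

Let $\rho\in\UU$ and $\rho'\in\LL$ be the sums of the $t_A$ over the
upper, respectively lower, bidiagonal matrices with zero diagonal. These
matrices are the positions of the pairs with $L'_i=L_{i-1}$, respectively
$L'_i=L_{i+1}$, for all $i$. Thus $\psi(\rho)$ and $\psi(\rho')$ are
inverse to each other. Multiplication by $\psi(\rho)$ on the left (resp.,
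right) permutes the basis $\{e_A\}$, moving each matrix up by one row
(resp., right by one column).

\begin{lem}\label{lem:rho}
In $\hT$ the following hold.
\begin{itemize}
\item[(a)] $\UU\LL=\MM$ and $\LL\UU\subseteq\MM$.
\item[(b)] $\rho'=\rho^{-1}$ and $\rho\LL=\LL\rho=\UU$. Hence
$\rho\,\UU=\UU\rho$.
\item[(c)] Every element of $\hT$ lies in $\UU^k\rho^{-m}$ for some
$k\ge1$, $m\ge0$.
\item[(d)] The map $\psi$ is injective on $\UU^2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{A1}, $\UU$ is spanned by the $1_\lambda E_x$ and $\LL$ by the
$1_\lambda F_y$. So \eqref{A2} and \eqref{A3} show that $\UU\LL$ and
$\LL\UU$ lie in $\MM$. If $A$ is tridiagonal, then by \eqref{A2} the
product $1_{\ro(A)}E_{A^+}F_{A^-}$ equals $t_A$ plus a combination of
$t_B$ with $B^+<A^+$. Induction gives $t_A\in\UU\LL$, proving (a).

By (a), the products $\rho\rho'$, $\rho'\rho$, $\rho\LL$ and $\LL\rho$
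all lie in $\MM$. The equalities in the first sentence of (b) hold after
applying $\psi$, so they hold in $\hT$. Then
$\rho\,\UU=\rho\LL\rho=\UU\rho$.

It follows that $\MM=\UU^2\rho^{-1}$, which gives (d). It also follows
that any product of $m$ generators lies in $\UU^{2m}\rho^{-m}$. Since $1$
and $\rho$ lie in $\UU$, any two of the spaces $\UU^k\rho^{-m}$ are
contained in a third. This proves (c).
\end{proof}

\section{Affine straightening}\label{sec:affstraight}

Fix $k\ge1$. For $\lambda\in\Lambda(n,d)$ and a sequence
$\xx=(x^1,\dots,x^k)$ in $\N^n$, put
\[
m(\lambda,\xx)=1_\lambda E_{x^1}\cdots E_{x^k},
\]
in either $\hT$ or $\hS$. These monomials span $\UU^k$. We call the pair
$(\lambda,\xx)$, and its monomial, \emph{normal} if for all $i$
\[
x^1_i\le\lambda_i\qquad\text{and}\qquad x^{p+1}_{i+1}\le x^p_i
\quad(1\le p<k).
\]
Write $\xx\preceq\xx'$ if $x^1+\dots+x^p\le x'^1+\dots+x'^p$
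componentwise for all $p$, with equality for $p=k$. This is a partial
order, in which each sequence is comparable with only finitely many
others.

Let $\Theta_k$ be the finite set of $A\in\Theta$ such that $A_{ij}=0$
unless $0\le j-i\le k$. For $A\in\Theta_k$ define $\xx(A)$ by
\[
x^p_i(A)=\sum_{l>i}A_{i-p+1,\,l}\qquad(1\le p\le k).
\]
The map $A\mapsto(\ro(A),\xx(A))$ is a bijection from $\Theta_k$ onto the
set of normal pairs. Its inverse is given by $A_{ii}=\lambda_i-x^1_i$ and
$A_{i,i+p}=x^p_{i+p-1}-x^{p+1}_{i+p}$ for $1\le p\le k$, where
$x^{k+1}=0$.

The next lemma is a truncated form of the triangularity of semisimple
monomials in the Hall algebra of the cyclic quiver; compare \cite{VV}.

\begin{lem}\label{lem:triangular}
In $\hS$, the normal monomials of length $k$ form a basis of the span of
$\{e_A:A\in\Theta_k\}$. If $(\lambda,\xx)$ is not normal, then
$m(\lambda,\xx)$ is a $\Z[q]$-linear combination of normal monomials
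$m(\lambda,\xx')$ with $\xx'\succ\xx$.
\end{lem}

\begin{proof}
Let $(L,L')$ be in position $A$, with $\ro(A)=\lambda$. The coefficient
of $e_A$ in $m(\lambda,\xx)$ counts the sequences of chains
$L=L^0,L^1,\dots,L^k=L'$ such that
\begin{equation}\label{eq:filtration}
L^{p-1}_{i-1}\subseteq L^p_i\subseteq L^{p-1}_i,\qquad
\dim L^{p-1}_i/L^p_i=x^p_i .
\end{equation}
If there is such a sequence, then $L_{i-k}\subseteq L'_i\subseteq L_i$
for all $i$, which means that $A\in\Theta_k$.

For $A\in\Theta_k$, put $Q^p_i=L'_i+L_{i-p}$. By \eqref{eq:split}, the
chains $Q^0=L,Q^1,\dots,Q^k=L'$ satisfy \eqref{eq:filtration} with
$\xx=\xx(A)$. Any sequence satisfying \eqref{eq:filtration} has
$L^p_i\supseteq Q^p_i$ for all $p$ and $i$. Comparing codimensions in
$L_i$ shows that $\xx\preceq\xx(A)$, and that $L^p=Q^p$ for all $p$ if
$\xx=\xx(A)$.

As this holds over every finite field, $m(\lambda,\xx)$ involves only
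those $e_A$ with $A\in\Theta_k$, $\ro(A)=\lambda$ and
$\xx(A)\succeq\xx$. Moreover, the coefficient is $1$ when $\xx(A)=\xx$.
So the normal monomials are related to the $e_A$ by a unitriangular
matrix, and both assertions follow.
\end{proof}

\begin{prop}\label{prop:normal}
In $\hT$, the space $\UU^k$ is spanned by the normal monomials of length
$k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rho}(d), the rewriting rules given by Lemma
\ref{lem:triangular} for monomials of length $2$ hold in $\hT$.

Suppose that $(\lambda,\xx)$ is not normal and $m(\lambda,\xx)\ne0$. Then
$1_\lambda E_{x^1}\ne0$, so $x^1\le\lambda$. Hence $x^{p+1}_{i+1}>x^p_i$
for some $p$ and $i$. By \eqref{A1} we may insert an idempotent $1_\mu$
in front of $E_{x^p}$ without changing the monomial. Now rewrite
$1_\mu E_{x^p}E_{x^{p+1}}$ by the rule for length $2$. This expresses
$m(\lambda,\xx)$ as a combination of monomials $m(\lambda,\xx')$ with
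$\xx'\succ\xx$. Only finitely many sequences lie above $\xx$, so the
result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:affine}}

By Proposition \ref{prop:normal} and Lemma \ref{lem:triangular}, $\psi$
carries a spanning family of $\UU^k$ to a basis of the span of
$\{e_A:A\in\Theta_k\}$. So $\psi$ is injective on each $\UU^k$. Since
$\rho$ is invertible, Lemma \ref{lem:rho}(c) shows that $\psi$ is
injective on $\hT$.

Let $A\in\Theta$. Moving $A$ to the right by $m$ columns, for $m$ large
enough, gives a matrix in some $\Theta_k$. Thus $e_A\psi(\rho)^m$ lies in
$\psi(\UU^k)$, and $e_A$ lies in the image of $\psi$. So $\psi$ is an
isomorphism.\qed

\section{Applications}\label{sec:apps}

We first relate Theorem \ref{thm:affine} to the quantum loop algebra. Let
$n\ge2$ and $q=v^2$. Du and Fu \cite[\S6]{DF} realize the modified
integral form of the quantum loop algebra of $\gl_n$ as an $\A$-algebra
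$\mathsf K$ with a basis $\{[A]\}$. Here $A$ runs over the periodic
integer matrices with finitely many nonzero entries in each row and with
nonnegative entries off the diagonal. We use the following facts about
$\mathsf K$. It is generated by the $[A]$ with $A$ bidiagonal. By its
multiplication formulas, the product of an upper and a lower bidiagonal
basis element, in either order, is a combination of tridiagonal basis
elements. Finally, there is a surjective homomorphism
$\zeta\colon\mathsf K\to\A\otimes_{\Z[q]}\hS(n,d)$ which sends $[A]$ to
$v^{-d_A}e_A$, for a certain integer $d_A$, if $A\in\Theta$, and to zero
otherwise.

\begin{prop}
The kernel of $\zeta$ is generated as an ideal by the elements $[A]$ for
which $A$ is tridiagonal and $A\notin\Theta$.
\end{prop}

\begin{proof}
Let $\mathsf K'$ be the quotient of $\mathsf K$ by this ideal. The span
of the tridiagonal basis elements in $\mathsf K'$ is mapped injectively
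by $\zeta$, and it contains both sides of \eqref{A2} and \eqref{A3} when
$t_A$ is replaced by $v^{d_A}[A]$. So these elements of $\mathsf K'$
satisfy \eqref{A1}--\eqref{A3}. Theorem \ref{thm:affine} gives a
surjection $\A\otimes\hS\to\mathsf K'$ whose composite with $\zeta$ is
the identity. Hence $\zeta$ is injective on $\mathsf K'$.
\end{proof}

Next we consider the quantum Frobenius maps. Let $R$ be an $\A$-algebra
which is an integral domain, and suppose that $v^2$ has finite order in
$R^\times$. Let $l_i$ be the order of $v_i^2$. Following
\cite[2.2.4--5]{Lu1}, we have a Cartan datum $i\circ j=l_il_j\,i\cdot j$
and a root datum with weight lattice
$X^*=\{\lambda\in X:\pr{i}{\lambda}\in l_i\Z\text{ for all }i\}$ and
simple roots $l_i\alpha_i$. We mark the objects attached to these data
with a star.

The maps in the next result are due to Lusztig \cite[35.1.7--8]{Lu1}, who
assumes that the $l_i$ are not too small and that the Cartan datum has no
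odd cycles \cite[35.1.2]{Lu1}. These conditions have since been removed
in many cases. Theorem \ref{thm:KM} gives a uniform proof in which they
play no part. The idea of deducing the Frobenius pull-back from the
commutation relations appears, in simply laced finite type, in \cite{Fi}.

\begin{prop}
For every Cartan datum there are $R$-algebra homomorphisms
$\f_R\to\f^*_R$ and $\f^*_R\to\f_R$ with the following properties. The
first sends $\theta_i^{(a)}$ to $\theta_i^{(a/l_i)}$ if $l_i\mid a$, and
to zero otherwise. The second sends $\theta_i^{(a)}$ to
$\theta_i^{(al_i)}$.
\end{prop}

\begin{proof}
Choose a regular root datum. From \eqref{eq:Phi}, or from
\cite[34.1.2]{Lu1}, we have
\begin{equation}\label{eq:lucas}
\Phi_{l_im}(z)=\Phi^*_m(z^{l_i})\qquad(m\in\Z)
\end{equation}
over $R$. Let $M$ be an integrable $\Ud^*_R$-module. Let $E_i^{(a)}$ act
on $M$ as the starred divided power of index $a/l_i$ if $l_i\mid a$, and
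as zero otherwise; define $F_i^{(a)}$ similarly. Relation \eqref{C3} is
clear. If $l_i\nmid a-b$, every term of \eqref{C4} is zero. If
$l_i\mid a-b$, then by \eqref{eq:lucas} only the terms with $l_i\mid t$
survive, and \eqref{C4} is either trivial or a starred relation. By
Theorem \ref{thm:KM}, $M$ is a $\Ud_R$-module.

Conversely, let $M$ be an integrable $\Ud_R$-module. By \eqref{eq:lucas},
the operators $E_i^{(al_i)}$ and $F_i^{(al_i)}$ satisfy the starred
relations \eqref{C3}, \eqref{C4} on
$\bigoplus_{\lambda\in X^*}1_\lambda M$. By Theorem \ref{thm:KM}, this
space is a $\Ud^*_R$-module.

Apply these constructions to $V^*_R(\lambda)$ and $V_R(\lambda)$, for
dominant $\lambda\in X^*$. In any given degree, the map
$x\mapsto x^-\eta$ on $\f^*_R$ or $\f_R$ is injective once all the
$\pr{i}{\lambda}$ are large. So each of the two assignments respects all
relations among the generators.
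\end{proof}

\begin{example}
We write out some of the relations for $\hS(2,3)$, the smallest case with
$1<n<d$. Take $\lambda=(2,1)$. Let $A$ be the tridiagonal matrix with row
sums $\lambda$ and $A^+=A^-=(0,1)$; its diagonal is $(1,0)$. No matrix in
$\Theta$ with row sums $\lambda$ has $A^+=A^-=(1,1)$. Relation \eqref{A2}
gives
\[
1_\lambda E_{(0,1)}F_{(0,1)}=t_A+1_\lambda,\qquad
1_\lambda E_{(1,1)}F_{(1,1)}=t_A+(q+1)1_\lambda .
\]
Eliminating $t_A$, we obtain
\[
1_\lambda E_{(1,1)}F_{(1,1)}=1_\lambda E_{(0,1)}F_{(0,1)}+q\,1_\lambda .
\]
Relations of this sort tie the generators $E_x$, $F_y$ with all entries
positive to the Chevalley generators. When $n>d$ those generators are
zero, since every $\lambda\in\Lambda(n,d)$ has a zero part.
\end{example}

\end{document}
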